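\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Virtual embeddings of braid groups]{A short proof of the Katayama--Kuno theorem on virtual embeddings of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katayama and Kuno determined when a finite index subgroup of a braid group embeds in the mapping class group of a connected orientable surface.
We give a short proof of their theorem by counting Euler characteristics of supports of subgroups.
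\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S_{g,p}^{b}$ stands for the connected orientable surface with genus $g$, $p$ punctures and $b$ boundary circles, and an index $p$ or $b$ equal to zero is omitted.
Its Euler characteristic is $\chi_{g,p}^{b}=2-2g-p-b$.
Elements of the {\it mapping class group} $\Mod(S)$ preserve the orientation and fix $\partial S$ pointwise, and those that fix every puncture form the subgroup $\PMod(S)$.
The {\it braid group} and the {\it pure braid group} are $B_n=\Mod(S_{0,n}^{1})$ and $PB_n=\PMod(S_{0,n}^{1})$, where $n\geq 1$.
We also put
$$G_m:=\PMod(S_{0,m}).$$
A group is {\it virtually embedded} in $G$ when one of its finite index subgroups is isomorphic to a subgroup of $G$.
Our purpose is to give a simple proof of the following two theorems of Katayama--Kuno \cite[Theorems 1.1 and 1.2]{KK22}.

\begin{theorem}\label{main_1}
The group $B_n$ is virtually embedded in $\Mod(S_{g,p})$ exactly when
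$$
n\leq
\begin{cases}
\max\{1,-\chi_{g,p}\} & (g=0),\\
2-\chi_{g,p} & (g\geq 1,\ p=0),\\
1-\chi_{g,p} & (g\geq 1,\ p\geq 1).
\end{cases}
$$
\end{theorem}

\begin{theorem}\label{main_2}
Let $b\geq 1$, and let $S_{g,p}^{b}$ be neither the disk nor the annulus.
The group $B_n$ is virtually embedded in $\Mod(S_{g,p}^{b})$ exactly when
$$
n\leq
\begin{cases}
2-\chi_{g,p}^{b} & (g\geq 1,\ p+b\leq 2),\\
1-\chi_{g,p}^{b} & (\mbox{otherwise}).
\end{cases}
$$
\end{theorem}

\begin{remark}
Theorem \ref{main_1} merges the five cases listed in \cite{KK22} into three, with the same values.
The disk and the annulus are not excluded in \cite[Theorem 1.2]{KK22}, but they have to be.
Their mapping class groups are $1=B_1$ and $\Z\cong B_2$, so the correct conditions for them are $n\leq 1$ and $n\leq 2$, and the formula is too small by one.
\end{remark}

The embeddings required by these theorems come from the work of Birman--Hilden \cite{BH} and Paris--Rolfsen \cite{PR}, and the difficulty lies in the upper bounds.
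The rank of abelian subgroups, computed by Birman--Lubotzky--McCarthy \cite{BLM}, suffices in genus zero but not in general.
Castel \cite{Castel} studied homomorphisms defined on all of $B_n$, where the braid relations are available.
Katayama--Kuno \cite{KK22} treated finite index subgroups by means of the right-angled Artin group on the complement graph of a cycle.
Their proof starts from the theorems of Koberda \cite{Koberda} and Kim--Koberda \cite{KimKoberda} and from their own results on path lifting and linear chains \cite{KK18}.
It extracts one of three kinds of subgraphs of the curve graph from an embedding, and excludes each kind by inductions over several types of systems of arcs and curves.

The proof given here needs none of these steps.
We arrange $m$ punctures of a sphere in a ring, and consider the images in $\Mod(S_{g,q})$ of powers of the $m$ Dehn twists around neighboring pairs.
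An interval of these elements generates a group, and we measure the part of the surface on which this group is non-abelian.
Two facts then give the bounds.
First, the absolute value of the Euler characteristic of this part grows whenever the interval is lengthened, up to length $m-3$ (Lemma \ref{growth}).
Second, if too many intervals of length two give one-holed tori, then there is no room for them in homology (Lemma \ref{genus}).
The only substantial input is the classical reduction theory for subgroups of mapping class groups \cite{BLM, Ivanov}.

Several ingredients are borrowed.
From \cite{KK22} we keep the constructions, the ring of curves, the reductions by capping and cutting, and the idea that a chain with smallest possible intersections is limited by the genus.
Our supports are a variant of Mosher's active subsurfaces, as presented by Mangahas \cite{Mangahas}, and the components on which a subgroup is non-abelian were used by Brendle--Margalit \cite{BM}.
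Koberda \cite{Koberda} bounded products of free groups by an Euler characteristic count in which one-holed tori are the exceptional pieces.
Bering--Conant--Gaster \cite{BCG} obtained obstructions from increasing sequences of subsurfaces.
The contribution of this paper is the argument of Section \ref{cycles}.

Section \ref{constructions} recalls the embeddings.
In Section \ref{supports} we define non-abelian supports and derive their basic properties.
In Section \ref{cycles} we bound the integers $m$ for which $G_m$ is virtually embedded in $\Mod(S_{g,q})$.
Theorems \ref{main_1} and \ref{main_2} are deduced in Section \ref{proofs}.

\section{Constructions of the embeddings}\label{constructions}

The results of this section are known, and are included to make the proof complete.
We write $T_c$ for the Dehn twist about $c$.
The twists about the boundary circles of a surface are central, and they form a basis of a free abelian group when the Euler characteristic is negative.

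\begin{theorem}[{\cite{PR}; see \cite[Theorem 3.18]{FM}}]\label{inclusion}
Let $R$ be a connected subsurface of the interior of $S$ which is closed as a subset.
Assume that $\chi(R)<0$ and that no component of $S\setminus R$ is a disk.
Then the kernel of $\Mod(R)\to\Mod(S)$ is generated by
\begin{enumerate}
\item[$\bullet$] the twists $T_d$, where $d\subset\partial R$ bounds a once-punctured disk outside $R$, and
\item[$\bullet$] the products $T_dT_{d'}^{-1}$, where $d,d'\subset\partial R$ cobound an annulus outside $R$.
\end{enumerate}
\end{theorem}

Attaching a once-punctured disk to a boundary circle is called {\it capping}.
It induces a surjection of pure mapping class groups whose kernel is generated by the twist about that circle \cite[Proposition 3.19]{FM}.
The next lemma can be found in Clay--Leininger--Margalit \cite{CLM}.

\begin{lemma}\label{splitting}
If $m\geq 3$, then $\Mod(S_0^m)\cong G_m\times\Z^m$, where $\Z^m$ is the group of boundary twists.
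\end{lemma}
\begin{proof}
Let $d_1,\ldots,d_m$ be the boundary circles.
For each $i$, keep $d_i$ and two other circles, and fill the rest with unpunctured disks.
This gives a homomorphism to $\Mod(S_0^3)\cong\Z^3$, whose $T_{d_i}$-coordinate $r_i$ satisfies $r_i(T_{d_j})=\delta_{ij}$.
Thus $(r_1,\ldots,r_m)$ is a retraction onto the central subgroup $\Z^m$, which is therefore a direct factor.
Capping identifies the quotient with $G_m$.
\end{proof}

\begin{proposition}\label{planar}
For $n\geq 2$ we have $PB_n\cong G_{n+1}\times\Z$.
If $g+b\geq 1$ and $n=2g+p+b-1\geq 2$, then $PB_n\hookrightarrow\Mod(S_{g,p}^b)$.
\end{proposition}
\begin{proof}
Capping $n$ circles of $S_0^{n+1}$ and applying Lemma \ref{splitting} gives the first assertion.
For the second, build $S_{g,p}^b$ from $S_0^{n+1}$ by joining $g$ pairs of circles with annuli, capping $p$ circles, and adding collars to the other $b$.
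By Theorem \ref{inclusion}, the kernel of $\Mod(S_0^{n+1})\to\Mod(S_{g,p}^b)$ is a direct summand of $\Z^{n+1}$ of rank $g+p$.
Hence the image is isomorphic to $G_{n+1}\times\Z^{g+b}$, which contains $PB_n$.
\end{proof}

\begin{proposition}\label{hyperelliptic}
Let $g\geq 1$.
Then $B_{2g+1}$ embeds in $\Mod(S_g^1)$, and $B_{2g+2}$ embeds in each of $\Mod(S_g^2)$, $\Mod(S_{g,1}^1)$ and $\Mod(S_{g+1})$.
\end{proposition}
\begin{proof}
By the Birman--Hilden theorem (\cite{BH}, \cite[Section 9.4]{FM}), sending the standard generators to the twists about a chain of curves embeds $B_{2g+1}$ in $\Mod(S_g^1)$ and $B_{2g+2}$ in $\Mod(S_g^2)$.
Let $d,d'$ be the boundary circles of $S_g^2$.
The chain relation \cite[Proposition 4.12]{FM} shows that the center of $B_{2g+2}$ is mapped onto $\langle T_dT_{d'}\rangle$.
Capping $d$ kills $\langle T_d\rangle$, and joining $d$ to $d'$ with an annulus kills $\langle T_dT_{d'}^{-1}\rangle$.
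Both kernels are central and meet $\langle T_dT_{d'}\rangle$ trivially, so they meet $B_{2g+2}$ trivially.
\end{proof}

\section{Non-abelian supports on surfaces}\label{supports}

Let $S=S_{g,q}$ have negative Euler characteristic, and fix a complete hyperbolic metric of finite area on it.
A {\it curve} is a simple closed geodesic, and a {\it multicurve} is a possibly empty union of disjoint curves.
A {\it region} is a component $Y$ of the complement of a multicurve.
It is an open subset of area $-2\pi\chi(Y)>0$, and we regard it as a punctured surface.
Removing small open neighborhoods of its ends leaves a compact {\it core} $Y^c$.

The group $\Mod(S)$ acts on curves and on regions.
An element $f$ preserving $Y$ induces a class $f_Y\in\Mod(Y)$, and a subgroup $A$ preserving $Y$ induces a subgroup $A_Y$.
We call $f$ {\it trivial on $Y$} if it preserves $Y$ and $f_Y=1$.
Equivalently, some representative of $f$ is the identity on $Y^c$.
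In this case $f$ is also trivial on every region contained in $Y$.

Let $\Gamma=\Gamma(S)$ be the finite index subgroup of $\PMod(S)$ that acts trivially on $H_1(S;\Z/3\Z)$.
We use the following standard facts from Ivanov's book \cite[Chapters 1, 7 and 8]{Ivanov}; see also \cite[Section 2.4]{Mangahas}.
\begin{enumerate}
\item[(N1)] An element of $\Gamma$ that preserves a multicurve preserves each of its curves, the two sides of each curve, and each complementary region.
For any region $Y$, including $Y=S$, the stabilizer of $Y$ in $\Gamma$ induces a torsion-free subgroup of $\PMod(Y)$.
\item[(N2)] Every subgroup $A\leq\Gamma$ has a {\it canonical reduction system} $\sigma(A)$.
This is a multicurve preserved by the normalizer of $A$, and for each component $Y$ of $S\setminus\sigma(A)$ the group $A_Y$ is trivial or contains a pseudo-Anosov class.
\item[(N3)] In a torsion-free group of mapping classes, the centralizer of a pseudo-Anosov element is infinite cyclic.
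In particular, its non-trivial elements are pseudo-Anosov.
\item[(N4)] If $f$ preserves $Y$ and $f_Y$ is pseudo-Anosov, then every curve fixed by $f$ is disjoint from $Y$.
\end{enumerate}

\begin{definition}
The {\it non-abelian support} $F(A)$ of a subgroup $A\leq\Gamma$ is the union of those components $Y$ of $S\setminus\sigma(A)$ for which $A_Y$ is non-abelian.
We put
$$e(A):=-\chi(F(A))=\frac{1}{2\pi}\,\mathrm{area}(F(A)).$$
This is an integer between $0$ and $2g+q-2$.
\end{definition}

\begin{lemma}\label{support}
Let $A,B\leq\Gamma$ and $h\in\Gamma$.
\begin{enumerate}
\item[(1)] If $A\leq B$, then $F(A)\subset F(B)$.
\item[(2)] If $h$ centralizes $A$, then $h$ is trivial on each component of $F(A)$.
\item[(3)] If $B$ centralizes $A$, then $F(A)\cap F(B)=\emptyset$, and so $e(A)+e(B)\leq 2g+q-2$.
\item[(4)] If $h$ is trivial on each component of $F(A)$, then $h$ centralizes $[A,A]$.
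\end{enumerate}
\end{lemma}
\begin{proof}
In (1)--(3), let $Y$ be a component of $F(A)$.
By (N2), the group $A_Y$ contains a pseudo-Anosov class.

(1) The group $A$ fixes each curve of $\sigma(B)$, so (N4) shows that $Y$ lies in a component $Z$ of $S\setminus\sigma(B)$.
If $B_Z$ were abelian, then $[A,A]$ would be trivial on $Z$ and hence on $Y$.
Thus $Z\subset F(B)$.

(2) The element $h$ preserves $\sigma(A)$, and hence $Y$.
The class $h_Y$ centralizes $A_Y$, and together they generate a torsion-free group by (N1).
If $h_Y\neq 1$, then $h_Y$ is pseudo-Anosov by (N3).
A second application of (N3) shows that $A_Y$ is cyclic, a contradiction.

(3) Let $Z$ be a component of $F(B)$.
Since $B$ fixes each curve of $\sigma(A)$, (N4) shows that $Z$ is either contained in $Y$ or disjoint from it.
The first case is impossible, because $B$ is trivial on $Y$ by (2).

(4) By (N1), each $a\in A$ is a product of classes $a^Y\in\Mod(Y^c)$ lifting $a_Y$, where $Y$ runs over all components of $S\setminus\sigma(A)$.
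Here any twisting about $\sigma(A)$ is absorbed into the adjacent factors.
The cores are disjoint, so $[a,b]=\prod_Y[a^Y,b^Y]$ for $a,b\in A$.
If $Y\not\subset F(A)$, then $A_Y$ is abelian, and hence cyclic by (N1)--(N3).
Its preimage in $\Mod(Y^c)$ is a central extension of a cyclic group, so it is abelian and $[a^Y,b^Y]=1$.
If $Y\subset F(A)$, then $h$ has a representative that is the identity on $Y^c$, so $h$ commutes with $[a^Y,b^Y]$.
\end{proof}

The next lemma will allow us to cap and to cut the target surface.

\begin{lemma}\label{descend}
Let $m\geq 4$, and let $H$ be a finite index subgroup of $G_m$.
If a homomorphism $H\to Q_1\times Q_2$ has central kernel, then $G_m$ is virtually embedded in $Q_1$ or in $Q_2$.
\end{lemma}
\begin{proof}
We may assume that $H\leq\Gamma(S_{0,m})$.
Being of finite index, $H$ is non-abelian and fixes no curve.
So any non-trivial normal subgroup $K$ of $H$ has $\sigma(K)=\emptyset$ and contains a pseudo-Anosov element, whose centralizer in $H$ is cyclic.
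In particular, the center of $H$ is trivial.
Hence the kernels $K_i$ of the maps $H\to Q_i$ intersect trivially, and therefore commute.
If $K_1\neq 1$, pick a pseudo-Anosov element $k\in K_1$.
Then $\langle k\rangle\times K_2$ is cyclic, and so $K_2=1$.
\end{proof}

\section{Linked cycles in mapping class groups}\label{cycles}

The aim of this section is Theorem \ref{sphere}.
In positive genus, its proof uses only the following configuration of elements of $G_m$.

\begin{definition}
Let $m\geq 5$.
A family $(f_i)_{i\in\Z/m\Z}$ of elements of a group is a {\it linked cycle} of length $m$ if the following hold for all $i$ and $j$:
\begin{enumerate}
\item[(C1)] $f_i$ commutes with $f_j$ unless $j=i\pm1$;
\item[(C2)] $f_{i+1}f_if_{i+1}^{-1}$ does not commute with $f_{i+2}f_{i+3}f_{i+2}^{-1}$.
\end{enumerate}
These conditions are invariant under shifting and reversing the indices.
\end{definition}

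\begin{lemma}\label{ring}
For $m\geq 5$, every finite index subgroup of $G_m$ contains a linked cycle of length $m$.
\end{lemma}
\begin{proof}
Place the punctures in cyclic order on the equator.
Let $c_i$ be the boundary of a neighborhood of the equatorial arc from the $i$-th puncture to the next one.
The geometric intersection number $\iota(c_i,c_j)$ is $2$ if $j=i\pm1$, and $0$ otherwise.
Choose $N\geq 1$ so that all $f_i:=T_{c_i}^N$ lie in the given subgroup.
Then (C1) is clear.

By symmetry it suffices to check (C2) for $i=0$.
The two elements in question are the $N$-th powers of the twists about $c:=f_1(c_0)$ and $d:=f_2(c_3)$.
Recall from \cite[Proposition 3.4]{FM} that
$$\iota(T_x^N(y),z)=N\,\iota(x,y)\,\iota(x,z)\quad\mbox{whenever }\iota(y,z)=0.$$
This gives $\iota(d,c_1)=4N$.
As $c_0$ is disjoint from $c_2$ and $c_3$, we have $\iota(c_0,d)=0$, and the same formula gives $\iota(c,d)=8N^2$.
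Non-zero powers of twists about intersecting curves do not commute \cite[Section 3.3]{FM}.
\end{proof}

For the next two lemmas, fix a linked cycle $(f_i)$ of length $m$ in $\Gamma(S)$, where $S=S_{g,q}$ and $\chi(S)<0$.
An {\it interval} is a non-empty set of consecutive residues modulo $m$.
For an interval $I$ we write
$$A_I:=\langle f_i\mid i\in I\rangle,\qquad F(I):=F(A_I),\qquad e(I):=e(A_I).$$

\begin{lemma}\label{growth}
If $I\subset J$ are intervals and $|J|\leq m-3$, then $e(J)\geq e(I)+|J|-|I|$.
\end{lemma}
\begin{proof}
It is enough to treat the case $|J|=|I|+1$.
After shifting and reversing the indices, we have $I=\{-r,\ldots,0\}$ and $J=I\cup\{1\}$ with $r\leq m-5$.
By (C1), $f_2$ centralizes $A_I$ and $f_3$ centralizes $A_J$.
Lemma \ref{support} (1) gives $F(I)\subset F(J)$, so we only have to exclude $e(I)=e(J)$.

Suppose that this equality holds.
Comparing areas, we see that the open sets $F(I)\subset F(J)$ have the same closure.
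Hence the frontier of $F(J)$ lies in the frontier of $F(I)$, and so it consists of curves of $\sigma(A_I)$.
Now $f_2$ preserves $\sigma(A_I)$.
By (N1) it preserves the frontier of $F(J)$, and then each component of $F(J)$.
On these components $f_3$ is trivial by Lemma \ref{support} (2), and hence so is
$$h:=f_2f_3f_2^{-1}.$$
By Lemma \ref{support} (4), $h$ commutes with $f_1f_0f_1^{-1}f_0^{-1}\in[A_J,A_J]$.
It also commutes with $f_0$ by (C1).
Therefore $h$ commutes with $f_1f_0f_1^{-1}$, which contradicts (C2).
\end{proof}

In particular, $e(\{i,i+1\})\geq 1$ for all $i$.
We call the residue $i$ {\it large} if $e(\{i,i+1\})\geq 2$.

\begin{lemma}\label{genus}
If $m\geq 2g+3$, then for every $s$ at least one of $s,s+2,\ldots,s+2g$ is large.
\end{lemma}
\begin{proof}
We may assume that $s=1$.
Suppose that none of these residues is large, and put $W_i:=F(\{2i-1,2i\})$ for $1\leq i\leq g+1$.
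Then $W_i$ is a single region with $\chi(W_i)=-1$.
As $\PMod(S_{0,3})$ is trivial, $W_i$ is a once-punctured torus.
So $U_i:=H_1(W_i;\Q)$ is a plane in $H_1(S;\Q)$ on which the intersection form $\omega$ is non-degenerate.

The classes induced on $W_i$ by $f_{2i-1}$ and $f_{2i}$ do not commute, and $\Mod(W_i)\cong\mathrm{SL}(2,\Z)$ acts faithfully on $U_i$.
Hence there is $y_i\in U_i$ with
$$x_i:=f_{2i}(y_i)-y_i\in U_i\setminus\{0\}.$$
Choose $z_i\in U_i$ with $\omega(x_i,z_i)=1$.
Let $j<i$.
Since $2i<m$, the element $f_{2i}$ commutes with $f_{2j-1}$ and $f_{2j}$, so it fixes $U_j$ pointwise by Lemma \ref{support} (2).
As $f_{2i}$ preserves $\omega$, it follows that $x_i$ is orthogonal to $U_j$.

We claim that $V_i:=U_1+\cdots+U_i$ is non-degenerate of dimension $2i$.
Assume this for $V_{i-1}$, so that $H_1(S;\Q)=V_{i-1}\oplus V_{i-1}^{\perp}$.
We have $x_i\in V_{i-1}^{\perp}$, and the component $z_i'$ of $z_i$ in $V_{i-1}^{\perp}$ satisfies $\omega(x_i,z_i')=1$.
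Thus $V_i$ is the orthogonal sum of $V_{i-1}$ and the non-degenerate plane spanned by $x_i$ and $z_i'$, which proves the claim.
For $i=g+1$ this is impossible, because $\omega$ has rank $2g$.
\end{proof}

\begin{theorem}\label{sphere}
Let $m\geq 4$ and $q\geq 1$, and suppose that $G_m$ is virtually embedded in $\Mod(S_{g,q})$.
Then the following hold.
\begin{enumerate}
\item[(1)] $m\leq 2g+q+1$.
\item[(2)] If $g=0$ or $q\geq 3$, then $m\leq 2g+q$.
\end{enumerate}
\end{theorem}
\begin{proof}
The maximal rank of a free abelian subgroup of $\Mod(S_{0,k})$ is $\max\{k-3,0\}$ by \cite{BLM}.
This gives $m\leq q$ when $g=0$.
So let $g\geq 1$.
Both assertions are clear if $m\leq 2g+2$, and we assume that $m\geq 2g+3$.
By Lemma \ref{ring}, the group $\Gamma(S_{g,q})$ contains a linked cycle of length $m$.

(1) By Lemma \ref{genus} some residue is large, say $0$.
Lemma \ref{growth}, applied to $\{0,1\}\subset\{0,\ldots,m-4\}$, gives
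$$2g+q-2\geq e(\{0,\ldots,m-4\})\geq 2+(m-5)=m-3.$$

(2) As $q\geq 3$, we may assume that $m\geq 2g+4\geq 6$.
We first find two large residues at cyclic distance at least $3$.
If some two large residues are at distance exactly $2$, shift the indices so that they are $-1$ and $1$.
Otherwise, shift the indices so that $0$ is large.
By Lemma \ref{genus} there is a large $j\in\{2,4,\ldots,2g+2\}$, and we have $2\leq j\leq m-2$.
In the first case, $j$ is at distance $3$ from $-1$ if $j=2$, and at distance at least $3$ from $1$ if $j\geq 4$.
In the second case, the distance from $j$ to $0$ is at least $2$ and is not equal to $2$.

After another shift, $0$ and some $k$ with $3\leq k\leq m-3$ are large.
The interval $J:=\{3,\ldots,m-2\}$ has $m-4$ elements and contains $\{k,k+1\}$, so $e(J)\geq m-4$ by Lemma \ref{growth}.
Since $A_J$ centralizes $A_{\{0,1\}}$, Lemma \ref{support} (3) gives
$$2g+q-2\geq e(\{0,1\})+e(J)\geq 2+(m-4)=m-2. \eqno\qedhere$$
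\end{proof}

\section{Proofs of Theorems \ref{main_1} and \ref{main_2}}\label{proofs}

Write $S=S_{g,p}^b$.
The bound in Theorem \ref{main_1} or \ref{main_2} is at least $2$, except for $S_{0,p}$ with $p\leq 3$ and for $S_{0,1}^1$.
For these surfaces the bound is $1$ and $\Mod(S)$ is finite, so the theorems hold.
For $S=S_1$ the bound is $2$.
It is correct because $\Mod(S_1)\cong\mathrm{SL}(2,\Z)$ contains $B_2\cong\Z$ but not $\Z^2$, while $B_3$ contains $\Z^2$.
From now on we leave these surfaces aside, so that $\chi(S)<0$ and the bound is at least $2$.

\begin{proof}[Proof of sufficiency]
Since $PB_n\leq PB_{n+1}$, it is enough to embed $PB_n$ when $n$ equals the bound.

{\bf Case of $g=b=0$}.
Here $n=p-2$.
The surface $S$ contains a copy of $S_{0,n}^1$ whose complement is a twice-punctured disk, and Theorem \ref{inclusion} applies.

{\bf Case of $g\geq 2$ and $p=b=0$}.
Here $n=2g$, and Proposition \ref{hyperelliptic} applies.

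{\bf Case of $g\geq 1$, $b\geq 1$ and $p+b\leq 2$}.
Here $S$ is $S_g^1$, $S_g^2$ or $S_{g,1}^1$, and $n=2g+p+b$.
Again Proposition \ref{hyperelliptic} applies.

In every other case we have $g+b\geq 1$ and $n=2g+p+b-1$, and Proposition \ref{planar} applies.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that $B_n$ is virtually embedded in $\Mod(S)$.
We may assume that $n\geq 3$.
Put $m:=n+1\geq 4$.
By Proposition \ref{planar}, the group $\Mod(S)$ contains a product $H\times\langle z\rangle$, where $H$ is isomorphic to a finite index subgroup of $G_m$ and $z$ has infinite order.

{\bf Case of $b\geq 1$}.
Capping all boundary circles gives a homomorphism $H\to\Mod(S_{g,p+b})$ with central kernel.
By Lemma \ref{descend} with $Q_2=1$, the group $G_m$ is virtually embedded in $\Mod(S_{g,p+b})$.
Theorem \ref{sphere} now shows that $n\leq 2g+p+b=2-\chi(S)$, and that $n\leq 1-\chi(S)$ if $g=0$ or $p+b\geq 3$.
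This proves Theorem \ref{main_2}.

{\bf Case of $b=0$}.
Passing to finite index subgroups, we may assume that $H\times\langle z\rangle\leq\Gamma(S)$.
As $H$ is non-abelian, no power of $z$ is pseudo-Anosov by (N3).
Hence $\sigma(\langle z\rangle)$ contains a curve $\gamma$ by (N2), and $H$ preserves $\gamma$ and its sides by (N1).
Cutting along $\gamma$ maps $H$ to the product of the mapping class groups of the one or two components of $S\setminus\gamma$.
The kernel lies in $\langle T_\gamma\rangle$ by \cite[Proposition 3.20]{FM}, so it is central in $H$.
By Lemma \ref{descend}, the group $G_m$ is virtually embedded in $\Mod(S_{g',q'})$ for a component $S_{g',q'}$ of $S\setminus\gamma$.
Note that $q'\geq 1$, so Theorem \ref{sphere} can be applied.

Suppose that $\gamma$ is separating.
The other component has negative Euler characteristic, so $2g'+q'\leq 2g+p-1$.
Hence $m\leq 2g+p$, and $m\leq p-1$ if $g=0$.

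Suppose that $\gamma$ is non-separating.
Then $g\geq 1$ and $(g',q')=(g-1,p+2)$.
Hence $m\leq 2g+1$ if $p=0$, and $m\leq 2g+p$ if $p\geq 1$, since then $q'\geq 3$.

In either case, $n\leq p-2$ if $g=0$, $n\leq 2g$ if $g\geq 1$ and $p=0$, and $n\leq 2g+p-1$ if $g\geq 1$ and $p\geq 1$.
This proves Theorem \ref{main_1}.
\end{proof}

\begin{remark}
All the embeddings above are defined on the whole of $PB_n$.
Thus we also recover the fact, shown in \cite{KK22}, that the same inequalities decide whether $PB_n$ embeds in $\Mod(S)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCG}
E.\ Bering IV, G.\ Conant and J.\ Gaster, {\it On the complexity of finite subgraphs of the curve graph}, Osaka J.\ Math.\ {\bf 55} (2018), 795--808.

\bibitem{BH}
J.\ Birman and H.\ Hilden, {\it On isotopies of homeomorphisms of Riemann surfaces}, Ann.\ of Math.\ (2) {\bf 97} (1973), 424--439.

\bibitem{BLM}
J.\ Birman, A.\ Lubotzky and J.\ McCarthy, {\it Abelian and solvable subgroups of the mapping class groups}, Duke Math.\ J.\ {\bf 50} (1983), 1107--1120.

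\bibitem{BM}
T.\ Brendle and D.\ Margalit, {\it Normal subgroups of mapping class groups and the metaconjecture of Ivanov}, J.\ Amer.\ Math.\ Soc.\ {\bf 32} (2019), 1009--1070.

\bibitem{Castel}
F.\ Castel, {\it Geometric representations of the braid groups}, Ast\'erisque {\bf 378} (2016).

\bibitem{CLM}
M.\ Clay, C.\ Leininger and D.\ Margalit, {\it Abstract commensurators of right-angled Artin groups and mapping class groups}, Math.\ Res.\ Lett.\ {\bf 21} (2014), 461--467.

\bibitem{FM}
B.\ Farb and D.\ Margalit, {\it A primer on mapping class groups}, Princeton Mathematical Series {\bf 49}, Princeton University Press, 2012.

\bibitem{Ivanov}
N.\ Ivanov, {\it Subgroups of Teichm\"uller modular groups}, Translations of Mathematical Monographs {\bf 115}, American Mathematical Society, 1992.

\bibitem{KK18}
T.\ Katayama and E.\ Kuno, {\it The RAAGs on the complement graphs of path graphs in mapping class groups}, arXiv:1804.03470.

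\bibitem{KK22}
T.\ Katayama and E.\ Kuno, {\it On virtual embeddings of braid groups into mapping class groups of surfaces}, arXiv:2203.14587.

\bibitem{KimKoberda}
S.\ Kim and T.\ Koberda, {\it An obstruction to embedding right-angled Artin groups in mapping class groups}, Int.\ Math.\ Res.\ Not.\ {\bf 2014} (2014), no.\ 14, 3912--3918.

\bibitem{Koberda}
T.\ Koberda, {\it Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom.\ Funct.\ Anal.\ {\bf 22} (2012), 1541--1590.

\bibitem{Mangahas}
J.\ Mangahas, {\it A recipe for short-word pseudo-Anosovs}, Amer.\ J.\ Math.\ {\bf 135} (2013), 1087--1116.

\bibitem{PR}
L.\ Paris and D.\ Rolfsen, {\it Geometric subgroups of mapping class groups}, J.\ Reine Angew.\ Math.\ {\bf 521} (2000), 47--83.

\end{thebibliography}
\end{document}
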